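\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On the no-logs conditions at spatial infinity\\ in Schwarzschild-like conformal Gauss gauges}
\author{Claude}
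\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near the critical set $I^-$, where past null infinity meets the cylinder at spatial infinity, conformal Gauss gauges fall into classes labeled by a number $\Sigma$. Consider vacuum data with constant non-zero mass aspect and vanishing dual mass aspect. For $\Sigma=0$, smoothness at $I^-$ is known to force the radiation field to vanish there to infinite order. We solve the no-logs conditions at all orders for $\Sigma\ne0$, the case of Friedrich's gauge, and find the opposite behavior. Each Taylor coefficient of the radiation field is subject to finitely many equations, which can generically be solved order by order. Any finite set of spherical harmonic modes can be prescribed freely. We also show that a solution is free of logarithms for two different values of $\Sigma$ if and only if it is stationary to all orders at $I^-$.
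\end{abstract}

\tableofcontents

\section{Introduction}

Whether a vacuum spacetime has a smooth null infinity in the sense of Penrose \cite{Pen} depends delicately on its behavior at spatial infinity. Friedrich \cite{F98} represents spatial infinity by a cylinder $I$, which meets $\scri^\pm$ at the critical sets $I^\pm$. The expansions of the fields generically contain logarithms there. The conditions which remove them are very restrictive: for time-symmetric, conformally flat Cauchy data they leave only data which are Schwarzschildean near infinity \cite{VK04,VK10}.

Paetz \cite{P18} studied these \emph{no-logs conditions} at $I^-$ in terms of data on $\scri^-$, using conformal Gauss gauges modeled on the Minkowski spacetime. He proved that they hold if the radiation field vanishes to infinite order at $I^-$. He also proved the converse for constant non-zero mass aspect $m$ and vanishing dual mass aspect.

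In \cite{P19} he then found that Friedrich's gauge for the Schwarzschild metric is not of this type. The two are distinguished by a combination $\Sigma$ of the gauge data, which is $0$ in \cite{P18} and $-4m$ in Friedrich's gauge, and a transformation which changes $\Sigma$ contains logarithms. For $\Sigma\neq0$ he computed the first no-logs conditions and the leading part of the higher ones, and he expected them to restrict the data severely. He left open what these restrictions are, which conditions are sufficient, and whether the set of log-free data is smaller than for $\Sigma=0$ \cite[Section 4.2 and Remark 4.2]{P19}. We know of no later work which settles these questions.

The aim of this paper is to answer them. For $\Sigma\ne0$ and $m\ne0$ the no-logs conditions first fix the integration functions at $I^-$, up to one free set of multipole-type constants. What remains are 18 quadratic equations for the leading Taylor coefficient of the radiation field, which has order 2, and $4j+10$ inhomogeneous linear equations for the coefficient of order $j\geq3$. For a generic solution of the quadratic equations all the linear systems have full rank. In particular, any finite set of harmonic modes of the radiation field can be prescribed arbitrarily (Theorem~\ref{thm_main}). So the rigidity found in \cite{P18} is special to $\Sigma=0$. The sets of log-free solutions for two values of $\Sigma$ are not contained in one another, and they intersect precisely in the asymptotically stationary solutions (Theorem~\ref{thm_two} and Corollary~\ref{cor}).

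As in \cite[Section 4]{P19}, these statements concern the transverse derivatives of all orders on $\scri^-$. We make no claim about $I^+$, or about the existence of a solution which is smooth in a full neighborhood of $I^-$.

We work with the Bondi--Sachs equations in the all-order form of \cite{GN,COS}. The number $\Sigma$ enters through a logarithmic term in the Bondi time. Such a term was found for Friedrich's gauge by Friedrich and K\'ann\'ar \cite{FK}, and it has the form of a logarithmic translation \cite{Ash}. The remaining obstructions are averages of the fluxes of the higher Newman--Penrose quantities. That these quantities fail to be conserved in the non-linear theory goes back to \cite{NP}, cf.\ \cite{Long,LO}. Here we need the rank of the averaged flux, which we obtain from Isaacson's high-frequency formula \cite{Isa}.

Section~\ref{sec_review} recalls the gauge and the Bondi--Sachs equations. In Section~\ref{sec_comp} we translate the no-logs conditions into Bondi coordinates and compare different values of $\Sigma$. In Section~\ref{sec_nologs} we reduce them to a sequence of finite-dimensional equations, whose quadratic terms are analyzed in Section~\ref{sec_quad}. The equations are solved in Section~\ref{sec_sol}.

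\section{Conformal Gauss gauge and Bondi coordinates}
\label{sec_review}

Let $s_{AB}$ be the round metric on $S^2$, with connection $\D$ and Laplacian $\Delta_s$. We denote by $\cX$ the Fr\'echet space of smooth symmetric trace-free 2-tensors on $S^2$. For $\ell\ge2$, $\cH_\ell\subset\cX$ is the space of harmonics of degree $\ell$ and of both parities. It has dimension $4\ell+2$, and $\Delta_s=4-\ell(\ell+1)$ on it. By $\cH_1$ we denote the conformal Killing 1-forms. We write $u=\fO(r^n)$ if $r^{-n}u$ is smooth up to $r=0$.

\subsection{Gauge data}

We recall what is needed from \cite{F95} and \cite[Sections 2 and 4]{P19}. Let $\widetilde g$ be a vacuum metric and $g=\Theta^2\widetilde g$. The unknowns of the general conformal field equations are
\begin{equation}
(e^\mu{}_k,\ \widehat\Gamma_i{}^k{}_j,\ \widehat L_{ij},\ W^i{}_{jkl})\,.
\label{unknowns}
\end{equation}
These are the coefficients of a $g$-orthonormal frame, the connection coefficients and the Schouten tensor of the Weyl connection $\widehat\nabla$ defined by a 1-form $f$, and the Weyl tensor divided by $\Theta$. In a conformal Gauss gauge $e_0=\partial_\tau$ is tangent to conformal geodesics with 1-form $f$, one has $f(e_0)=0$, and the frame is $\widehat\nabla$-parallel along $e_0$. On $\scri^-=\{\tau=-1,\ r>0\}$,
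\begin{gather}
g=-\dd\tau^2+2\nu_\tau\dd\tau\dd r+2\nu_A\dd\tau\dd x^A+\Omega^2s_{AB}\dd x^A\dd x^B\,,
\label{g_scri}\\
e_1=\partial_\tau+\nu_\tau^{-1}\partial_r\,,\qquad
e_a=\Omega^{-1}\mathring e^A{}_a(\partial_A-\nu_\tau^{-1}\nu_A\partial_r)\,,\quad a=2,3\,,
\label{frame}
\end{gather}
where $\mathring e_a$ is $s$-orthonormal. The function $\kappa$ is defined by $\nabla_{\partial_r}\partial_r=\kappa\partial_r$. The expansion of the cuts $\{r=\mathrm{const.}\}$ along the null normal $\ell^-$ with $g(\ell^-,\partial_r)=-2$ is denoted by $\theta^-$. With $t:=1+\tau$ one has
\begin{gather}
\Theta=\Theta^{(1)}t+\Theta^{(2)}t^2\,,\qquad
\Theta^{(2)}=-\tfrac12(\partial_r+\kappa+\nu_\tau f_1)(\Theta^{(1)}/\nu_\tau)\,,
\label{Theta}\\
\partial_\tau e^r{}_a=-\widehat\Gamma_a{}^b{}_0\,e^r{}_b\,,\qquad a,b=1,2,3\,.
\label{transport}
\end{gather}
We consider gauge data on $\scri^-$ of the form
\begin{equation}
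\begin{gathered}
\nu_\tau=\frac1r+\nu_\tau^{(0)}+\fO(r)\,,\quad
\Theta^{(1)}=2r+\Theta^{(1,2)}r^2+\fO(r^3)\,,\quad
\kappa=-\frac2r+\kappa^{(0)}+\fO(r)\,,\\
\nu_A=\fO(r)\,,\quad \theta^-=\fO(r^2)\,,\quad f_1=1+\fO(r)\,,\quad f_2,f_3=\fO(r)\,,\quad \Omega|_{I^-}=1\,,
\end{gathered}
\label{gauge}
\end{equation}
where $I^-=\{\tau=-1,\ r=0\}$, and we assume that
\[
\Sigma:=\kappa^{(0)}+\Theta^{(1,2)}-2\nu_\tau^{(0)}
\]
is constant. This includes all the weakly asymptotically Schwarzschild-like gauges of \cite{P19}.

We call a solution \emph{log-free} in such a gauge if the restrictions to $\scri^-$ of the fields \eqref{unknowns} and of all their $\tau$-derivatives extend smoothly to $I^-$. This says that the no-logs conditions hold at every order. It is a property of the Taylor series along $\scri^-$. By a \emph{solution} we therefore mean such a series which solves the field equations for small $r>0$. By Borel's lemma, each of them comes from smooth data for the asymptotic characteristic initial value problem \cite{Kan}.

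\subsection{Bondi--Sachs equations}
\label{sec_BS}

Near a smooth $\scri^-$ there are Bondi coordinates $(v,R,x^A)$, with $v\to\infty$ at $I^-$, in which \cite{Sachs,TW,MW}
\begin{gather*}
\widetilde g=-e^{2\beta}\frac VR\dd v^2+2e^{2\beta}\dd v\dd R+R^2h_{AB}(\dd x^A-U^A\dd v)(\dd x^B-U^B\dd v)\,,\\
h=\big(1+\tfrac12|\gamma|^2\big)^{1/2}s+\gamma\,,\qquad \gamma=\frac CR+\sum_{n\ge3}\frac{X_n}{R^n}\,.
\end{gather*}
The shear $C$ and the $X_n$, $n\geq3$, are $\cX$-valued functions of $v$. The radiation field is a multiple of $\partial_v^2C$, and $\D^B\partial_vC_{AB}$ is a multiple of another component of the rescaled Weyl tensor on $\scri^-$.

Let $G$ be the Einstein tensor. The hypersurface equations $G^{v\mu}=0$ determine $\beta$, $U^A$ and $V$ up to the mass aspect $X_1=M$ and the angular momentum aspect, a 1-form $X_2$. We assign the \emph{dimension} $1$ to $C$, $n$ to $X_n$, and $-1$ to $\partial_v$. For $n\geq1$ the coefficients of $R^{-n}$ in
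\begin{equation}
h\,,\quad \beta\,,\quad RU^A\,,\quad V/R
\label{fields}
\end{equation}
are polynomials of dimension $n$ in $C$, the $X_j$ and their angular derivatives. The coefficients of $R^0$ are $s,0,0,1$.

The remaining vacuum equations are equivalent to the following system (\cite{GN} and \cite[Section 2.1]{COS}, with retarded time replaced by $-v$):
\begin{align}
\partial_vM&=\tfrac14\D^A\D^B\partial_vC_{AB}+\tfrac18|\partial_vC|^2\,,
\label{ev0}\\
\partial_v(X_2)_A&=-\D_AM-\tfrac12\D^B\D_{[A}\D^CC_{B]C}+(P_1)_A\,,
\label{ev1}\\
\partial_vX_{n+1}&=\cA_nX_n+P_n\,,\qquad n\ge2\,,
\label{evn}
\end{align}
where
\[
(\cA_2X)_{AB}=-\tfrac13(\D_{(A}X_{B)})_{\mathrm{tf}}\,,\qquad
\cA_n=\frac{n-1}{2(n-2)(n+1)}(\Delta_s+n^2-n-4)\,,\quad n\ge3\,.
\]
Equations \eqref{ev0} and \eqref{ev1} are the supplementary conditions, and \eqref{evn} is the equation $(G_{AB})_{\mathrm{tf}}=0$ at order $R^{-n}$. The operator $\cA_2$ is onto with kernel $\cH_1$. For $n\geq3$ the kernel of $\cA_n$ is $\cH_{n-1}$, and its range is the orthogonal complement of this space.

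The term $P_1$ is bilinear in $C$ and $\partial_vC$. For $n\ge2$, $P_n$ is an $O(3)$-equivariant polynomial of dimension $n$ in $\partial_vC,C,X_1,\dots,X_{n-1}$ and their angular derivatives, and each of its monomials has at least two factors of positive dimension. (The hypersurface equations contain no $v$-derivatives, and the non-linear terms of the evolution equation which contain $\partial_v\gamma$ are at least cubic in $\gamma$.) The explicit form of $P_n$ will not be needed.

\section{Comparison of gauges with different $\Sigma$}
\label{sec_comp}

In this section $\Sigma$ is arbitrary, and no assumption is made on the mass aspect.

\subsection{Bondi time}

On $\scri^-$ we have $\nabla\Theta=a\partial_r$ with $a:=\Theta^{(1)}/\nu_\tau$, and $\nabla\nabla\Theta$ is proportional to $g$. Computing the factor of proportionality along the cuts and along $\partial_r$ gives
\begin{equation}
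a\,\partial_r\log\Omega=\partial_ra+\kappa a\,.
\label{Omega}
\end{equation}
By \eqref{gauge}, $\Omega$ is smooth at $I^-$ and $\Omega a=2r^2(1+\Sigma r+\fO(r^2))$.

Take Bondi coordinates with the same $x^A$ on $\scri^-$. Set $\bar g:=R^{-2}\widetilde g$ and $\chi:=R\Theta$, so that $g=\chi^2\bar g$ and $\chi|_{\scri^-}=\Omega$. On $\scri^-$ the $\bar g$-gradient of $1/R$ equals both $-\partial_v$ and $\Omega a\partial_r$. Hence
\begin{equation}
\partial_rv=-\frac1{\Omega a}\,,\qquad v=\frac1{2r}+\frac\Sigma2\log r+\fO(1)\,.
\label{v_r}
\end{equation}
Conversely, for a solution in Bondi coordinates and given gauge data, \eqref{Omega} and \eqref{v_r} determine $\Omega$ and $r$. The function of integration is a supertranslation, and it is arbitrary in what follows.

For large $v$ we define a small positive function $\rho(v)$ by
\begin{equation}
v=\frac1\rho+\frac\Sigma2\log\rho\,,\qquad \dd v=-\Big(1-\frac\Sigma2\rho\Big)\frac{\dd\rho}{\rho^2}\,.
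\label{rho}
\end{equation}
On $\scri^-$ the quotient $\zeta=\rho/r$ satisfies $\zeta^{-1}+\frac\Sigma2r\log\zeta=\frac12+\fO(r)$. By the implicit function theorem $\rho=2r+\fO(r^2)$. Thus $r$ and $\rho$ define the same notion of smoothness at $I^-$.

\subsection{The gauge transformation}

We next show that the transformation to Bondi coordinates produces no further logarithms in the transverse direction.

Let $\cR$ be the algebra of functions whose $t$-derivatives of all orders $\geq 0$ at $t=0$ are smooth at $I^-$. A tensor field is called \emph{regular} if its components in the coordinates $(t,\log r,x^A)$ belong to $\cR$. For a metric we require this of its inverse as well. The vector fields $\partial_t$, $r\partial_r$, $\partial_A$ preserve $\cR$ and $r\cR$. So a regular metric has Christoffel symbols in $\cR$ and regular curvature.

Coordinates $(t',r',x'^A)$ are called \emph{equivalent} to $(t,r,x^A)$ if $t'/t$ and $r'/r$ are positive units of $\cR$ and $x'^A=x^A$ on $\scri^-$. The Jacobian of $(t,\log r,x)\mapsto(t',\log r',x')$ is then invertible over $\cR$ for small $r$. Equivalent coordinates therefore define the same $\cR$, the same ideal $r\cR$ and the same regular tensors.

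We shall use the following observation. Consider a system of ODEs for curves $(t,\log r,x^A)$ and some auxiliary variables, whose right-hand side is polynomial in the auxiliary variables with coefficients in $\cR$. Let one curve start at each point of $\scri^-$, with initial values which are smooth at $I^-$ and have $\dot t>0$ up to $I^-$. Repeated differentiation of the system shows that all derivatives with respect to the curve parameter at $\scri^-$ are smooth at $I^-$. Hence the parameter and the initial values of $(r,x^A)$ are equivalent coordinates, and the auxiliary variables belong to $\cR$.

Set $z:=1/(\rho R)$. We claim that a solution is log-free if and only if
\begin{equation}
\text{$\bar g$ is regular with respect to $(z,\rho,x^A)$, and its Weyl tensor has components in $\rho\cR$.}
\label{claim}
\end{equation}

Suppose first that the solution is log-free. By \eqref{frame}, \eqref{transport} and induction on the number of $t$-derivatives, $e^r{}_a\in r\cR$. So the frame is regular. By \eqref{frame} it is invertible over $\cR$, whence $g$ is regular. By \eqref{Theta}, $\Theta/(rt)$ is a unit, so the Weyl tensor $\Theta W$ lies in $r\cR$.

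The tangential part of the null covector $\dd\log\rho$ on $\scri^-$ is smooth at $I^-$. So is its $t$-component, which solves a linear equation because $g^{tt}=g^{tA}=0$ and $g^{tr}/r=(r\nu_\tau)^{-1}$ there. We apply the observation to the null geodesics with this initial covector, along which $\rho$ and the Bondi angles are constant. It shows that their affine parameter, $\rho$ and the Bondi angles are equivalent to $(t,r,x^A)$. In these coordinates $\chi=(\det g_{AB}/\det s_{AB})^{1/4}$ is a unit. Hence $z/t=\Theta/(\chi\rho t)$ is a unit, and \eqref{claim} follows.

Suppose now that \eqref{claim} holds, and work in the coordinates $(z,\log\rho,x^A)$. On $\scri^-$ the vector $e_0$ is determined by
\[
g(e_0,r\partial_r)=r\nu_\tau\,,\qquad g(e_0,\partial_A)=\nu_A\,,\qquad g(e_0,e_0)=-1\,,
\]
where $g=\Omega^2\bar g$. So $e_0$ is smooth and transverse up to $I^-$. The same holds for $\ell^-/r$, and the frame \eqref{frame} is smooth as well.

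Relative to $\bar g$ the conformal geodesics have the 1-form $\bar f=f+\dd\log\chi$. The values of $f$ and the tangential derivatives of $\chi$ are smooth at $I^-$. The transverse derivative is given by
\[
2r^{-1}\ell^-(\log\chi)=r^{-1}\theta^--r^{-1}\bar\theta^-\,,
\]
where $\bar\theta^-$ is the $\bar g$-expansion along $\ell^-$. Both terms on the right are smooth at $I^-$. We apply the observation to the conformal geodesic equations of $\bar g$, together with $\dot\chi=\chi\bar f(e_0)$ and the parallel transport of the frame. It follows that $(t,r,x^A)$ is equivalent to $(z,\rho,x^A)$, that $\chi$ is a unit, and that $\bar f$ and the $e_k$ are regular. Thus $e^\mu{}_k$, $\widehat\Gamma_i{}^k{}_j$ and $\widehat L_{ij}$ lie in $\cR$. The Weyl tensor lies in $\rho\cR$ and vanishes on $\scri^-$, and $\Theta=\chi\rho z$. So $W^i{}_{jkl}\in\cR$ too, which proves the claim.

\subsection{A criterion in Bondi coordinates}

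With $\varpi:=\rho\,\dd v=-(1-\frac\Sigma2\rho)\,\dd\log\rho$ we have
\[
\bar g=-z^2e^{2\beta}\frac VR\varpi^2-2e^{2\beta}\varpi(\dd z+z\,\dd\log\rho)
+h_{AB}(\dd x^A-zRU^A\varpi)(\dd x^B-zRU^B\varpi)\,.
\]
So $\bar g$ is regular if and only if the fields \eqref{fields} lie in $\cR$. Since $R^{-n}=\rho^nz^n$, this means that $C=\fO(\rho^{-1})$ and $X_n=\fO(\rho^{-n})$ for all $n$.

If the stronger conditions $C=\fO(1)$ and $X_n=\fO(\rho^{1-n})$ hold, then $\bar g$ agrees modulo $\rho\cR$ with the rescaled Minkowski metric, and \eqref{claim} follows.

Conversely, assume \eqref{claim}. Replace $\Sigma$ by $0$, and $C$ and $X_n$ by their leading terms $c\,v$ and $x_nv^n$, where $c$ and $x_n$ depend on the angles only. By homogeneity this gives another solution of \eqref{ev0}--\eqref{evn}. Its rescaled metric is the reduction of $\bar g$ modulo $\rho\cR$, so its Weyl tensor vanishes. Hence $\D^Bc_{AB}=0$, which on $S^2$ implies $c=0$. Then \eqref{ev0}--\eqref{evn} give successively $x_1=0$, $x_2=0$, and so on. We have proved:

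\begin{proposition}
\label{prop_crit}
A solution is log-free in the gauge \eqref{gauge} if and only if
\[
C=\fO(\rho^0)\qquad\text{and}\qquad X_n=\fO(\rho^{1-n})\quad\text{for all }n\geq1\,,
\]
with $\rho$ defined by \eqref{rho}. In particular this depends on the gauge data only through $\Sigma$.
\end{proposition}

\subsection{Solutions which are log-free in two gauges}

We call a solution \emph{asymptotically stationary} if $\partial_vC$, all $\partial_vX_n$ and all their derivatives decay faster than any power of $v$. Such a solution is log-free for every $\Sigma$.

Let $\rho$ and $\rho'$ correspond to $\Sigma\ne\Sigma'$, and let $u$ be a function on a generator of $\scri^-$ which has a Laurent expansion in each of them. If its expansion in $\rho$ is not constant, then after subtraction of a constant $u=c\rho^j+O(\rho^{j+1})$ with $c\neq0$ and $j\ne0$. From $1/\rho=1/\rho'+\frac12(\Sigma'-\Sigma)\log\rho'+o(1)$ we get
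\[
u=c\rho'^j+\tfrac12cj(\Sigma-\Sigma')\rho'^{j+1}\log\rho'+O(\rho'^{j+1})\,,
\]
a contradiction. Applied to the components of $C$ and the $X_n$, this gives:

\begin{theorem}
\label{thm_two}
Consider two gauges \eqref{gauge} with the same round metric on $I^-$ and with $\Sigma\ne\Sigma'$. A solution is log-free in both if and only if it is asymptotically stationary.
\end{theorem}

\section{No-logs conditions for $\Sigma\ne0$}
\label{sec_nologs}

From now on $\Sigma\ne0$. As in \cite[Section 4]{P19} we assume that at $I^-$ the mass aspect tends to a constant $m$ and the dual mass aspect, a multiple of $\epsilon^{AB}\D_A\D^CC_{BC}$, tends to zero.

Let $\sum_{j\geq0} C_j\rho^j$ be the Taylor series of $C$ for a log-free solution. By the second assumption $C_0$ can be removed by a supertranslation, and we do so. The right-hand side of \eqref{ev1} is then $\fO(\rho)$, and its $\rho$-coefficient has to vanish. By \eqref{ev0} this says that $\D^B(C_1)_{AB}$ has constant, hence vanishing, divergence and curl. So $C_1=0$, as already found in \cite{P19}. It therefore suffices to consider solutions with
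\begin{equation}
C=\fO(\rho^2)\,,\qquad M\to m\,.
\label{setting}
\end{equation}
Such a $C$ is equivalent to the radiation field $V^+_{AB}$ of \cite{P19}, which is $\rho^{-2}\partial_v^2C_{AB}$ times a smooth non-vanishing factor. In particular $V^{+(2)}$ is a constant multiple of $C_2$.

\subsection{Solution of the equations on $\scri^-$}

For $u=\fO(\rho^{-n})$ with Laurent coefficients $u_j$ we define the \emph{mean}
\[
\av u:=u_0-\frac2\Sigma u_1\,.
\]
By \eqref{rho} the coefficient of $\dd\rho/\rho$ in $u\,\dd v$ is $\frac\Sigma2\av u$. So $\av{\partial_vu}=0$, and the primitives of $u$ are free of logarithms if and only if $\av u=0$. Since $\av1=1$, exactly one of these primitives has mean zero again. We denote it by $\partial_v^{-1}u$. A function of mean zero can thus be integrated arbitrarily often without producing a logarithm. This is what fails for $\Sigma=0$, where repeated integration of $\rho^j$, $j\geq1$, always leads to one.

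Let $m$, $C=\fO(\rho^2)$ and a sequence $Q=(Q_\ell)_{\ell\geq1}$ with $Q_\ell\in\cH_\ell$ be given. Equation \eqref{ev0} determines $M=m+\fO(\rho^2)$. The right-hand side of \eqref{ev1} is then $\fO(\rho^2)$. It has mean zero and determines $X_2-\av{X_2}$. For $n\ge2$ we define recursively
\begin{equation}
\begin{aligned}
\cN_{n-1}&:=\Pi_{n-1}\av{P_n}\,,\\
\av{X_n}&:=Q_{n-1}-\cA_n^{-1}\big(\av{P_n}-\cN_{n-1}\big)\,,\\
X_{n+1}-\av{X_{n+1}}&:=\partial_v^{-1}\big(\cA_nX_n+P_n-\cN_{n-1}\big)\,.
\end{aligned}
\label{rec}
\end{equation}
Here $\Pi_\ell$ is the orthogonal projection onto $\cH_\ell$ for $\ell\geq 2$, $\Pi_1:=0$, and $\cA_n^{-1}$ takes values orthogonal to the kernel. The recursion is well defined: $P_n$ involves only $X_j$ with $j<n$, and the argument of $\partial_v^{-1}$ has mean zero. By induction $X_n=\fO(\rho^{1-n})$.

If all $\cN_\ell$ vanish, the $X_n$ solve \eqref{evn}, and the solution is log-free by Proposition~\ref{prop_crit}. Conversely, for a log-free solution the mean of \eqref{evn} reads $\cA_n\av{X_n}+\av{P_n}=0$. So the solution arises from \eqref{rec}, with $Q_{n-1}$ the $\cH_{n-1}$-part of $\av{X_n}$, and all $\cN_\ell$ vanish.

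\begin{lemma}
\label{lem_param}
The log-free solutions with \eqref{setting} correspond one-to-one to the pairs $(C,Q)$ for which $\cN_\ell=0$ for all $\ell\ge2$.
\end{lemma}

The $Q_\ell$ play the role of multipole moments.

\subsection{Higher orders}

We now determine which data enter $\cN_\ell$. The Laurent coefficients produced by \eqref{rec} are sums of $O(3)$-equivariant multilinear expressions in $m$, $C_j$ and $Q_j$. We give these the \emph{weights} $1$, $j$ and $j+1$, respectively. Let
\[
\cF_d:=\fO(\rho^{-d})\quad\text{for }d\ge0\,,\qquad \cF_d:=\fO(\rho^{1-d})\quad\text{for }d<0\,.
\]
Then $\cF_d\cF_e\subset\cF_{d+e}$ and $\partial_v\cF_d\subset\cF_{d-1}$, and $\partial_v^{-1}$ maps the elements of $\cF_d$ of mean zero to $\cF_{d+1}$. Moreover, $\cF_d$ contains the constants if $d\geq0$, while the mean vanishes on $\cF_d$ if $d<0$.

We have $C_j\rho^j\in\cF_{1-j}$ and $m,Q_j\in\cF_0$. By induction, the part of weight $p$ of a quantity of dimension $n$ lies in $\cF_{n-p}$. Since $P_{\ell+1}$ has dimension $\ell+1$, it follows that $\cN_\ell$ contains only terms of weight at most $\ell+1$. We sort them by their degree in $C$.

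\emph{Degree zero.} Such a term has $q\ge2$ factors among $m$ and the $Q_j$. The harmonic degrees of these factors add up to at most $\ell+1-q<\ell$. By equivariance the term has no component in $\cH_\ell$, so it vanishes. Note also that for $C=0$ the recursion yields $v$-independent $X_n$.

\emph{Degree one.} By induction, the parts of $P_n$ and $X_n$ which are linear in $C$ have mean zero. Indeed, each such term of $P_n$ is a product of $v$-independent factors and one factor of mean zero. So $\cN_\ell$ has no terms of degree one.

\emph{Degree at least two.} Let $\cN_\ell^{(2)}$ collect the terms which are quadratic in $C$ and free of $Q$. Every other term has two factors $C_j$ and a third factor of weight at least two. This gives:

\begin{lemma}
\label{lem_weight}
The difference $\cN_\ell-\cN_\ell^{(2)}$ vanishes for $\ell\le4$. For $\ell\ge5$ it is a polynomial in $m$, $C_2,\dots,C_{\ell-3}$ and $Q_1,\dots,Q_{\ell-4}$.
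\end{lemma}

\section{The quadratic terms}
\label{sec_quad}

The term $\cN^{(2)}_\ell$ belongs to second-order perturbation theory on the Schwarzschild metric
\[
g_m=-F\dd v^2+2\dd v\dd R+R^2s\,,\qquad F=1-2m/R\,.
\]
In this section $\nabla$ is the connection of $g_m$. We write $G(g_m+\varepsilon k)=\varepsilon G'k+\varepsilon^2G''(k,k)+O(\varepsilon^3)$, with $G''$ symmetric and bilinear. For a Laurent series $\Phi$ in $1/R$ we set
\[
\oint\Phi:=\text{the coefficient of $R^{-1}$ in }R^2\int_{S^2}\Phi\,.
\]
For a vector field $\xi$ one has
\begin{equation}
\oint\nabla_\mu\xi^\mu=\partial_v\oint\xi^v\,.
\label{stokes}
\end{equation}

\subsection{A residue formula}

We test the field equations against the static tidal perturbations of degree $\ell\geq2$ \cite{RW,BP}. With $\dd T=\dd v-\dd R/F$ and a scalar harmonic $Y$ of degree $\ell$, they are the solutions of $G'\psi=0$ of the form
\[
\psi^{\mathrm e}=HY(F\dd T^2+F^{-1}\dd R^2)+R^2KYs\,,\qquad
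\psi^{\mathrm m}=2J\,\epsilon_A{}^B\D_BY\,\dd T\dd x^A\,.
\]
Here $H,K,J$ are homogeneous polynomials in $R$ and $m$ which satisfy
\begin{gather*}
(R^2FH')'=\Big(\ell(\ell+1)+\frac{4m^2}{R^2F}\Big)H\,,\qquad K'=H'+\frac{2m}{R^2F}H\,,\\
R^2FJ''=\Big(\ell(\ell+1)-\frac{4m}R\Big)J\,.
\end{gather*}
Up to terms of order $m^2$ this gives
\begin{equation}
H=R^\ell-\ell mR^{\ell-1}\,,\quad K-H=\frac{2m}{\ell-1}R^{\ell-1}\,,\quad
J=R^{\ell+1}-\frac{(\ell-1)(\ell+2)}{\ell}mR^\ell\,.
\label{tidal}
\end{equation}
Let $\cT_\ell$ be the space spanned by these perturbations. We identify it for different $m$ by means of $Y$. The $\psi^{\mathrm e}$ and the $\psi^{\mathrm m}$ form two inequivalent irreducible representations of $O(3)$.

Apply \eqref{rec} to the data $(m,\varepsilon C,Q=0)$ and solve the hypersurface equations. This gives a metric $g_m+\varepsilon k+\varepsilon^2k^{(2)}+O(\varepsilon^3)$. The $\cN_j$ are $O(\varepsilon^2)$, so $G'k=0$, and the Einstein tensor is $\varepsilon^2\big(G'k^{(2)}+G''(k,k)\big)+O(\varepsilon^3)$. Let $E$ be the part of harmonic degree $\ell$ of this coefficient.

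In degree $\ell$ the only one of the equations \eqref{ev0}--\eqref{evn} which may fail is \eqref{evn} with $n=\ell+1$. Hence $E^{v\mu}=0$ and
\[
(E^{AB})_{\mathrm{tf}}=c_\ell R^{-\ell-5}\cN^{AB}+O(R^{-\ell-6})\,,\qquad \cN:=\cN^{(2)}_\ell\,,
\]
with a numerical constant $c_\ell\ne0$. The Bianchi identity $\nabla_\mu E^{\mu\nu}=0$ reads
\[
s_{AB}E^{AB}=0\,,\qquad \partial_R(R^4E^{RA})=-R^4\D_BE^{AB}\,,\qquad \partial_R(R^2E^{RR})=-R^2\D_AE^{RA}\,.
\]
The functions of integration vanish by the supplementary conditions. So, to leading order,
\[
E^{RA}=\frac{c_\ell}{\ell}R^{-\ell-4}\D_B\cN^{AB}\,,\qquad
E^{RR}=\frac{c_\ell}{\ell(\ell+1)}R^{-\ell-3}\D_A\D_B\cN^{AB}\,.
\]
It follows that $\oint\psi_{\mu\nu}E^{\mu\nu}=(\psi,\cN)$, where
\[
(\psi^{\mathrm e},\cN):=\frac{2c_\ell}{\ell(\ell+1)}\int_{S^2}Y\D_A\D_B\cN^{AB}\,,\qquad
(\psi^{\mathrm m},\cN):=-\frac{2c_\ell}{\ell}\int_{S^2}\epsilon_A{}^C\D_CY\,\D_B\cN^{AB}\,.
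\]
This is a non-degenerate pairing of $\cT_\ell$ with $\cH_\ell$.

Since $G'$ is formally self-adjoint and $G'\psi=0$, the contraction $\psi\cdot G'k^{(2)}$ is a divergence. By \eqref{stokes} it does not contribute to the mean. Therefore
\begin{equation}
(\psi,\cN^{(2)}_\ell)=\av{\mathcal I_\psi(k,k)}\,,\qquad \mathcal I_\psi(k,k'):=\oint\psi\cdot G''(k,k')\,.
\label{residue}
\end{equation}

The linear parts of the $X_n$ have mean zero. So each coefficient of $k$ is a finite sum of terms $m^p\partial_v^{a}\mathcal DC$, with $a\le0$ and $\mathcal D$ a differential operator on $S^2$. Let $k$ and $k'$ belong to $C$ and $C'$. Then $\mathcal I_\psi(k,k')$ is a finite sum of terms $m^p\,b^{a,a'}_{\psi,p}(\partial_v^aC,\partial_v^{a'}C')$. Each $b^{a,a'}_{\psi,p}$ is the integral over $S^2$ of a bilinear differential expression with analytic coefficients. As $\mathcal I_\psi$ has dimension $\ell+1$, we have $a+a'=p+1-\ell$.

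Put $b_{\psi,p}:=\sum(-1)^ab^{a,a'}_{\psi,p}$. Integration by parts under the mean turns \eqref{residue} into
\begin{equation}
(\psi,\cN^{(2)}_\ell)=\sum_{p\geq0}\ \sum_{i,j\ge2}m^p\,\av{\rho^i\,\partial_v^{\,p+1-\ell}\rho^j}\;b_{\psi,p}(C_i,C_j)\,,
\label{N2}
\end{equation}
where only terms with $i+j+p\le\ell+1$ contribute.

The forms $b_{\psi,p}$ do not depend on $\Sigma$, and they can be computed from Fourier modes. For $\omega\ne0$ let $k$ and $k'$ be the linearized solutions in Bondi gauge with frequencies $\mp\omega$ and shears $e^{-i\omega v}Z$ and $e^{i\omega v}Z'$. They are given by the same formulas with $\partial_v$ replaced by $\mp i\omega$, so
\begin{equation}
\mathcal I_\psi(k,k')=\sum_pm^p(i\omega)^{p+1-\ell}\,b_{\psi,p}(Z,Z')\,.
\label{fourier}
\end{equation}
Since $\mathcal I_\psi$ is symmetric, we obtain in particular
\begin{equation}
b_{\psi,1}(Z,Z')=(-1)^\ell b_{\psi,1}(Z',Z)\,.
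\label{sym}
\end{equation}

\subsection{Transverse traceless gauge}

The left-hand side of \eqref{fourier} is gauge invariant. Indeed, the covariance of $G$ gives
\[
2G''(\mathcal L_\xi g_m,k')+G'(\mathcal L_\xi k')=\mathcal L_\xi G'k'=0\,.
\]
If $\xi$ is $e^{-i\omega v}$ times a Laurent series in $1/R$, then $\mathcal L_\xi k'$ is independent of $v$, and $\oint\psi\cdot G'(\mathcal L_\xi k')=0$ by \eqref{stokes}. We use this to pass to a more convenient gauge.

In the Kerr--Schild coordinates $x^0=v-R$, $x^i=Rn^i$, the Christoffel symbols are $O(R^{-2})$. Let $\Box_L$ be the Lichnerowicz wave operator. For a tensor $u$ whose components depend on the angles only,
\[
\Box_L(e^{i\omega v}R^{-n}u)=e^{i\omega v}\big(2i\omega(1-n)R^{-n-1}u+O(R^{-n-2})\big)\,.
\]
So there is a unique formal solution of $\Box_Lk=0$ of the form $k=e^{i\omega v}\hat k$ with $\hat k=Z/R+O(R^{-2})$. Here $Z\in\cX$ is regarded as a Cartesian tensor tangent to the unit sphere. The trace and the divergence of $k$ satisfy wave equations and are $O(R^{-2})$, so they vanish by the same formula. Hence $G'k=0$.

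With $l=\nabla v=\partial_R$ the divergence condition reads $i\omega\hat k(l,\cdot)=-\nabla\cdot\hat k=O(R^{-2})$. Contracting with $l$ gives
\[
i\omega\hat k(l,l)=-\nabla\cdot(\hat k(l,\cdot))+\hat k\cdot\nabla l=O(R^{-3})\,,
\]
because $Z$ is trace-free. In Bondi coordinates, therefore, $k_{RR}=O(R^{-3})$, $k_{RA}=O(R^{-1})$ and $s^{AB}k_{AB}=O(1)$. The perturbation $k-\mathcal L_\xi g_m$ is in Bondi gauge if
\[
2\partial_R\xi^v=k_{RR}\,,\quad R^2s_{AB}\partial_R\xi^B+\partial_A\xi^v=k_{RA}\,,\quad
4R\xi^R+2R^2\D_A\xi^A=s^{AB}k_{AB}\,.
\]
These equations are solved by $e^{i\omega v}$ times power series in $1/R$, with $\xi^v,\xi^A=O(R^{-2})$ and $\xi^R=O(R^{-1})$. The result has the Bondi fall-off, frequency $\omega$ and shear $e^{i\omega v}Z$, and the linearized Bondi--Sachs equations determine it from these. We may thus evaluate \eqref{fourier} on the transverse traceless solutions.

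\subsection{The Minkowski case}

Let $m=0$, and let $Z$ and $Z'$ be finite sums of harmonics. Their Cartesian components are polynomials in $n^i$. By uniqueness, $k'$ is obtained by applying the constant-coefficient operator $Z'(\partial_x/i\omega)$ to $e^{i\omega(x^0+R)}/R$, and similarly for $k$. The Cartesian components of $\psi$ are polynomials in $x$. Hence
\[
\mathcal I_\psi(k,k')=\oint\mathcal B\Big(\frac{e^{-i\omega R}}R,\frac{e^{i\omega R}}R\Big)\,,
\]
where $\mathcal B$ is a bilinear differential operator on $\mathbb R^3$ with polynomial coefficients.

The integrand is a Laurent polynomial in $R$, so $\oint$ may be read as a residue at $R=0$. In this form it is defined for all Laurent series at $R=0$, and it annihilates Euclidean divergences. Write $e^{\pm i\omega R}/R=u_1\pm iu_2$. Both $Ru_1=\cos\omega R$ and $u_2=R^{-1}\sin\omega R$ are entire functions of $x$.

The term $\mathcal B(u_1,u_1)$ is an entire function of $x$ divided by an even power of $R$. Its integral over $S^2$ is even in $R$, so it gives no residue. In each of the other three terms we integrate by parts until all derivatives fall on a factor $u_2$ or on the coefficients. What remains is $u_1$ or $u_2$ times an entire function, which is regular at $R=0$ after multiplication by $R^2$. So $\mathcal I_\psi(k,k')=0$. Finite sums of harmonics are dense in $\cX$, and \eqref{fourier} gives:

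\begin{lemma}
\label{lem_flat}
For all $\ell\geq2$ and $\psi\in\cT_\ell$ one has $b_{\psi,0}=0$.
\end{lemma}

\subsection{First order in the mass}

We show that $b_{\psi,1}\neq0$ by evaluating it on rapidly oscillating tensors.

\subsubsection{High-frequency limit}

Let $\varphi$ be a smooth real function on $S^2$, and let $S=v+\varphi+O(1/R)$ solve the eikonal equation with $\partial_vS=1$. In terms of $y=1/R$ this equation is $2\partial_yS=Fy^2(\partial_yS)^2+|\D S|^2$, so $S$ exists and is smooth near $y=0$. The integral curves of $\nabla S$ are affinely parameterized null geodesics. The one which tends to $x\in S^2$ as $R\to\infty$ has $F|\dot T|=1$ and angular momentum $|\D\varphi(x)|$. We denote it by $\Gamma_x$; it is unique up to time translation.

Take $Z=e^{-i\omega\varphi}Z_0$ and $Z'=e^{i\omega\varphi}Z_0'$, with $Z_0,Z_0'\in\cX$ fixed. Write the transverse traceless solutions as $k=e^{-i\omega S}\alpha$ and $k'=e^{i\omega S}\alpha'$. Then $\alpha'=Z_0'/R+\dots$ is a $v$-independent formal power series in $1/R$, and
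\[
(2\nabla_{\nabla S}+\Box S)\alpha'=i\omega^{-1}\Box_L\alpha'\,.
\]
The same holds for $\alpha$, with $Z_0$ and $-\omega$. The operator on the left maps $R^{-n}u$ to $2(1-n)R^{-n-1}u+O(R^{-n-2})$, while $\Box_L$ maps it to $O(R^{-n-2})$. So each coefficient of $\alpha$ and $\alpha'$ is a polynomial in $1/\omega$.

Let $\alpha_0$ and $\alpha_0'$ be the limits as $\omega\to\infty$. By the gauge conditions they are trace-free and orthogonal to $\nabla S$. By the transport equation,
\begin{equation}
\nabla\cdot\big((\alpha_0\cdot\alpha_0')\nabla S\big)=0\,.
\label{cons}
\end{equation}

The quadratic part of the Ricci tensor is
\[
\tfrac14\nabla_\mu k^{\alpha\beta}\nabla_\nu k_{\alpha\beta}+\tfrac12k^{\alpha\beta}\nabla_\mu\nabla_\nu k_{\alpha\beta}+\dots\,.
\]
In each omitted term there is a trace of $k$, or a derivative is contracted with $k$ or with the other derivative. These terms do not contribute at order $\omega^2$. We obtain the polarized form of Isaacson's formula \cite{Isa},
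\[
G''(k,k')=-\tfrac14\omega^2(\alpha_0\cdot\alpha_0')\,\dd S\otimes\dd S+O(\omega)\,,
\]
valid for each coefficient in $1/R$.

By \eqref{cons}, the density $R^2(\alpha_0\cdot\alpha_0')\dot R$ on the spheres is invariant under the flow along the geodesics. This flow is smooth in $1/R$, and the density tends to $Z_0\cdot Z_0'$. Using the endpoints of the geodesics as integration variables we find
\begin{equation}
\lim_{\omega\to\infty}\omega^{-2}\mathcal I_\psi(k,k')=-\frac14\int_{S^2}(Z_0\cdot Z_0')(x)\,\mathrm{res}_\psi(\Gamma_x)\,.
\label{limit}
\end{equation}
Here $\mathrm{res}_\psi(\Gamma)$ is the coefficient of $\dd R/R$ in the expansion of $\psi(\dot\Gamma,\dot\Gamma)\,\dd\lambda$ at infinity, and $\lambda$ is the affine parameter.

By \eqref{fourier}, $\omega^{-2}\mathcal I_\psi$ is a polynomial in $m$ of bounded degree. Since \eqref{limit} holds for each $m$, it holds coefficient by coefficient. So if $b_{\psi,1}=0$, then $\mathrm{res}_\psi(\Gamma_x)$ has no term linear in $m$, for any $\varphi$ and $x$.

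\subsubsection{The residue along a null geodesic}

Take an equatorial geodesic with angular momentum $1$, so that $\dd\lambda=\pm R^2\dd\phi$. Its orbit equation is $(\dd y/\dd\phi)^2+y^2-2my^3=1$. After a rotation about the axis,
\[
y=\sin\phi+m(2-\sin^2\phi)+O(m^2)\,,
\]
and therefore
\begin{equation}
R^n=\sin^{-n}\phi-nm\big(2\sin^{-n-1}\phi-\sin^{1-n}\phi\big)+O(m^2)\,.
\label{orbit}
\end{equation}
We use complex harmonics proportional to $e^{iq\phi}$, for which the rotation only produces a phase. For small $m$ the analytic function $y(\phi)$ has a simple zero near $\phi=0$. Up to sign, $\mathrm{res}_\psi$ is the residue at this zero. It is an integral over a fixed small circle around $\phi=0$, so we may expand the integrand in $m$.

Let $d_n:=\mathrm{Res}_{\phi=0}\,e^{iq\phi}\sin^{-n}\phi$. From $(\sin^{-n})''=n(n+1)\sin^{-n-2}-n^2\sin^{-n}$ we get
\[
n(n+1)d_{n+2}=(n^2-q^2)d_n\,,\qquad d_1=1\,,\quad d_2=iq\,.
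\]
So for $q\geq1$ we have $d_{q+2}=0$, and $d_n\ne0$ whenever $n\geq1$ and $n-q$ is odd.

For $\psi^{\mathrm e}$ take $Y=\sin^\ell\theta\,e^{i\ell\phi}$, so that $q=\ell$. Then
\[
\psi^{\mathrm e}(\dot\Gamma,\dot\Gamma)\,\dd\lambda=\pm e^{i\ell\phi}\big(2R^2H/F+K-H\big)\dd\phi\,.
\]
By \eqref{tidal} and \eqref{orbit} the residue is, up to sign and terms of order $m^2$,
\begin{equation}
2d_{\ell+2}+2m\Big(-2(\ell+2)d_{\ell+3}+4d_{\ell+1}+\frac{d_{\ell-1}}{\ell-1}\Big)
=\frac{2m(\ell-2)}{\ell(\ell+1)}\,d_{\ell-1}\,.
\label{res_e}
\end{equation}

For $\psi^{\mathrm m}$ take $Y=\cos\theta\sin^{\ell-1}\theta\,e^{i(\ell-1)\phi}$, so that $q=\ell-1$. Then
\[
\psi^{\mathrm m}(\dot\Gamma,\dot\Gamma)\,\dd\lambda=\pm2e^{i(\ell-1)\phi}(J/F)\,\dd\phi\,,
\]
and the residue is, in the same sense,
\begin{equation}
2d_{\ell+1}+4m(\ell+1)\Big(\frac{d_\ell}{\ell}-d_{\ell+2}\Big)=-\frac{4m(\ell-2)}{\ell}\,d_\ell\,.
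\label{res_m}
\end{equation}

For $\ell\ge3$ the coefficient of $m$ is non-zero in both cases. The kernel of $\psi\mapsto b_{\psi,1}$ is thus an $O(3)$-invariant subspace of $\cT_\ell$ which contains neither of the two inequivalent irreducible summands. So it is trivial.

\begin{lemma}
\label{lem_mass}
For $\ell\ge3$ and $0\ne\psi\in\cT_\ell$ one has $b_{\psi,1}(Z,Z')=\int_{S^2}Z'\cdot\Lambda_\psi Z$, where $\Lambda_\psi$ is a non-zero differential operator on $\cX$ with analytic coefficients.
\end{lemma}

\begin{remark}
Both \eqref{res_e} and \eqref{res_m} vanish for $\ell=2$, as the conservation of the ten Newman--Penrose constants \cite{NP} requires. This conservation law was not used, so it provides a check.
\end{remark}

\section{Solution of the no-logs conditions}
\label{sec_sol}

\subsection{Triangular form}

Define bilinear maps $B_\ell:\cX\times\cX\to\cH_\ell$ by $(\psi,B_\ell(Z,Z'))=b_{\psi,1}(Z,Z')$. They are $O(3)$-equivariant and independent of $m$ and $\Sigma$. By \eqref{sym}, $B_4$ is symmetric.

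By Lemma~\ref{lem_flat} only terms with $p\ge1$ and $i+j\le\ell+1-p$ occur in \eqref{N2}. There are none for $\ell\le3$. For $\ell\geq4$ the highest coefficient which occurs is $C_{\ell-2}$. It does so only for $p=1$ and together with $C_2$.

To compute the factor, note that $\partial_v^{-1}\rho^2=-2/\Sigma-\rho+\fO(\rho^2)$, whence
\[
\av{\rho^2\partial_v^{-2}\rho^2}=-\av{(\partial_v^{-1}\rho^2)^2}=4/\Sigma^2\,.
\]
Moreover $(j-1)!\,\rho^j=(-\partial_v)^{j-2}\rho^2+\fO(\rho^{j+1})$. For $i+j=\ell$ the error terms lead to elements of $\cF_{-1}$, which have mean zero, so that
\[
\av{\rho^i\partial_v^{2-\ell}\rho^j}=\frac{4(-1)^j}{\Sigma^2(i-1)!\,(j-1)!}\,.
\]
By \eqref{sym} the terms $(i,j)=(2,\ell-2)$ and $(\ell-2,2)$ in \eqref{N2} are equal. With Lemma~\ref{lem_weight} we obtain
\begin{align}
\cN_2&=\cN_3=0\,,\qquad \cN_4=\frac{4m}{\Sigma^2}B_4(C_2,C_2)\,,
\label{N4}\\
\cN_\ell&=\frac{8(-1)^\ell}{(\ell-3)!\,\Sigma^2}\Big(mB_\ell(C_2,C_{\ell-2})-\mathcal P_\ell(C_2,\dots,C_{\ell-3};Q_1,\dots,Q_{\ell-4})\Big)\,,\quad\ell\ge5\,.
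\label{Nl}
\end{align}
The polynomial maps $\mathcal P_\ell$ depend on $m$ and $\Sigma$ and are determined by \eqref{rec}.

\subsection{Choice of the leading coefficient}

Let $\mathcal K:=\{Z\in\cX:B_4(Z,Z)=0\}$, and let $\cX_{>L}$ be the space of tensors without harmonics of degree $\le L$. We call $Z$ \emph{non-degenerate} if
\[
B_\ell(Z,\cdot):\cX_{>L}\to\cH_\ell\quad\text{is onto for all $\ell\ge4$ and all $L$.}
\]
Equivalently, $\Lambda_\psi Z$ is not a finite sum of harmonics for any $\ell\geq4$ and $0\neq\psi\in\cT_\ell$. For given $\ell$ and $L$, surjectivity means $\delta_{\ell,L}(Z)\neq0$, where $\delta_{\ell,L}$ is the Gram determinant of the projections of the $\Lambda_\psi Z$ to $\cX_{>L}$, with $\psi$ running through a basis of $\cT_\ell$. This is a continuous homogeneous polynomial in $Z$. The non-degenerate tensors therefore form a $G_\delta$ set. We show in four steps that $\mathcal K$ contains many of them.

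\emph{Step 1. Every closed disc in $S^2$ supports a tensor $Z$ for which $\psi\mapsto\Lambda_\psi Z$ is injective on each $\cT_\ell$, $\ell\ge4$.} Fix $\ell$, choose $4\ell+2$ disjoint subdiscs, and start with $Z=0$. Suppose that some $\psi\ne0$ lies in the kernel. By Lemma~\ref{lem_mass} and analyticity, $\Lambda_\psi$ vanishes on no open set. So we can add to $Z$ a tensor which is supported in an unused subdisc and is not annihilated by $\Lambda_\psi$. As the operators are local, this strictly decreases the kernel, and the process ends with an injective map. Hence $\delta_{\ell,1}$ is a non-zero polynomial on the Fr\'echet space of tensors supported in the disc, and its zero set is nowhere dense. Baire's theorem gives a $Z$ which works for all $\ell$.

\emph{Step 2. There is an infinite-dimensional linear space $\mathcal V\subset\mathcal K$ whose non-zero elements are non-degenerate.} Choose infinitely many small closed discs such that all their images under the icosahedral rotation group are pairwise disjoint. In each disc take a tensor as in Step~1, and sum its 60 images. Let $\mathcal V$ be the linear span of these sums. The icosahedral group has no invariant harmonics of degree 4, so $B_4(Z,Z)=0$ for $Z\in\mathcal V$. For $0\ne Z\in\mathcal V$ and $\psi\ne0$ the tensor $\Lambda_\psi Z$ is non-zero by locality, but it vanishes on an open set. It is therefore not a finite sum of harmonics.

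\emph{Step 3. For each $L$, every $Z\in\mathcal K$ is a limit of non-degenerate elements of $\mathcal K\cap(Z+\cX_{>L})$.} Choose $0\ne Z_1\in\mathcal V\cap\cX_{>L}$ with $B_4(Z,Z_1)=0$. This is possible because only finitely many linear conditions are imposed. The line $Z+\varepsilon Z_1$ lies in $\mathcal K$. On it each $\delta_{\ell,L'}$ is a polynomial in $\varepsilon$ with leading coefficient $\delta_{\ell,L'}(Z_1)\ne0$. So all but countably many points of the line are non-degenerate.

\emph{Step 4. For every $Z\in\cX$ and every $L$, the set $\mathcal K\cap(Z+\cX_{>L})$ is non-empty.} Take $0\ne Z_1\in\mathcal V\cap\cX_{>L}$, and a subspace $\mathcal E\subset\cX_{>L}$ which $B_4(Z_1,\cdot)$ maps isomorphically onto $\cH_4$. By the implicit function theorem, for small $\varepsilon\ne0$ there is $Z_2\in\mathcal E$ with $Z_1+\varepsilon Z+Z_2\in\mathcal K$. Since $\mathcal K$ is a cone, we may divide by $\varepsilon$.

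\subsection{The log-free solutions}

\begin{theorem}
\label{thm_main}
Consider a conformal Gauss gauge \eqref{gauge} with $\Sigma\ne0$, and let $m\neq0$.
\begin{enumerate}
\item[(i)] The log-free solutions with \eqref{setting} correspond one-to-one to the pairs $(C,Q)$, with $C=\fO(\rho^2)$ and $Q_\ell\in\cH_\ell$ for $\ell\geq1$, which satisfy
\begin{align}
B_4(C_2,C_2)&=0\,,
\label{main1}\\
mB_{j+2}(C_2,C_j)&=\mathcal P_{j+2}(C_2,\dots,C_{j-1};Q_1,\dots,Q_{j-2})\,,\qquad j\ge3\,.
\label{main2}
\end{align}
\item[(ii)] For $C_2$ in a dense $G_\delta$ subset of the cone \eqref{main1}, the equations \eqref{main2} can be solved successively. Whatever $Q$ and the earlier coefficients are, the admissible $C_j$ form an affine subspace of $\cX$ of codimension exactly $4j+10$.
\item[(iii)] Let $C^*=\fO(\rho^2)$, $Q$ and $L\in\mathbb N$ be arbitrary. Then there is a log-free solution with these $m$ and $Q$ whose shear agrees with $C^*$, as a function on $\scri^-$, in all harmonics of degree at most $L$.
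\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma~\ref{lem_param}, \eqref{N4} and \eqref{Nl}. Part (ii) holds for every non-degenerate $C_2\in\mathcal K$, since $\dim\cH_{j+2}=4j+10$. These tensors form a $G_\delta$ subset of $\mathcal K$, which is dense by Step~3.

For (iii), Steps 4 and 3 provide a non-degenerate $C_2\in\mathcal K\cap(C_2^*+\cX_{>L})$. We can then solve \eqref{main2} successively with $C_j\in C_j^*+\cX_{>L}$. By Borel's lemma there is a smooth field with Taylor coefficients $C_j-C_j^*$. Projecting it to $\cX_{>L}$ does not change these coefficients. We add the projection to $C^*$ and apply (i).
\end{proof}

By (iii), for every $\Sigma\ne0$ there are log-free solutions with $C_2\ne0$. They are not asymptotically stationary. For $\Sigma=0$ take $C=0$, $M=m$, and a $v$-independent $X_2\notin\cH_1$. By \eqref{evn} each $X_n$ is a polynomial in $v=1/\rho$ of degree less than $n$. So this solution is log-free, in agreement with \cite{P18}, while $\partial_vX_3$ is a non-zero $v$-independent tensor. Theorem~\ref{thm_two} now answers the question raised in \cite[Remark 4.2]{P19}:

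\begin{corollary}
\label{cor}
For every $\Sigma\in\mathbb R$ and $m\ne0$ there are solutions with \eqref{setting} which are log-free for this value of $\Sigma$ and for no other. The sets of log-free solutions for two different values of $\Sigma$ are not contained in one another.
\end{corollary}

\begin{remark}
By Theorem~\ref{thm_main}\,(iii) the $\ell=2$ harmonics of $V^{+(2)}$ are unrestricted. This disagrees with Lemma~4.1 in the arXiv version of \cite{P19}, and the discrepancy can be traced to an arithmetic slip in Section 4.3.2 there. The equation and the solution for $\partial_\tau V^-_A$ displayed in that section give, as the operator acting on $(\kappa^{(0)})^2L_A$ in the no-logs condition,
\[
-\tfrac14(\Delta_s+1)(\Delta_s-5)+\tfrac94(\Delta_s+1)\big(\Delta_s+\tfrac53\big)=(\Delta_s+1)(2\Delta_s+5)\,,
\]
rather than $(\Delta_s-1)(2\Delta_s-5)$. After the preceding no-logs condition has been inserted, the operator $43\Delta_s^2-72\Delta_s+215$ is then to be replaced by
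\[
(\Delta_s+1)\big(24(2\Delta_s+5)+95-5\Delta_s\big)=43(\Delta_s+1)(\Delta_s+5)\,.
\]
This annihilates the 1-forms of harmonic degree 2. So there is no obstruction at this order, in agreement with $\cN_2=0$.
\end{remark}

\end{document}
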